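# The best constant in Kolmogorov's inequality for mixed derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed derivative of order $k$ of a function on $\mathbb R^d$ is controlled in the uniform norm by the function and its pure partial derivatives of order $r>k$. For $d=1$ the best constant was found by Kolmogorov and never exceeds $\pi/2$. This article determines its order in every dimension: the largest constant among the derivatives of order $k$ is, up to absolute factors, $\min\{2^d,r/(r-k)\}$. For balanced derivatives with $1\ll r-k\ll r$, the best constant is shown to converge to $2^{d+1}/\pi$, which is $2^{d-1}$ times the univariate limit. Consequences for optimal numerical differentiation are given.

## 1 Introduction

Consider a bounded function $f$ on $\mathbb R^d$ whose pure partial derivatives $\partial_1^rf,\ldots,\partial_d^rf$ are bounded. Every derivative $\partial^\alpha f$ of order $k=|\alpha|<r$ is then bounded, and

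$$
\|\partial^\alpha f\|\le C\,\|f\|^{1-k/r}\prod_{l=1}^d\|\partial_l^rf\|^{\alpha_l/r},\tag{1}
$$

where $\|\cdot\|$ is the uniform norm; see Besov et al. (1978). For $d=1$, Kolmogorov (1939) found the best constant for all $k$ and $r$. It is attained by an Euler spline and lies between $1$ and $\pi/2$.

Much less is known in several variables. Konovalov (1978) found the best constant for $\alpha=(1,1)$ and $r=3$, and it coincides with the univariate one. Timoshin (1995) obtained further sharp inequalities involving derivatives of second and third order. Other multivariate inequalities were studied by Buslaev and Tikhomirov (1979), and Babenko et al. (2010) gave sharp results for mixed fractional derivatives on Hölder classes. Surveys are given by Arestov (1996) and Magaril-Il'yaev and Tikhomirov (1997). To our knowledge, this literature leaves open how the constant in (1) depends on $d$, $k$ and $r$. In particular, it does not decide whether the constant is bounded independently of the orders when $d\ge2$, as it is for $d=1$.

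In this article we determine the order of the largest constant for all $d$, $k$ and $r$ simultaneously. It is bounded independently of the orders, and also independently of the dimension, and the smaller of these two bounds is always sharp up to an absolute factor. We also find the exact limit of the constants in a range of high orders. This limit shows that Konovalov's identity with the univariate constant does not persist in any dimension $d\ge2$.

## 2 Univariate and multivariate constants

Let $W^r$ be the space of real $f\in L_\infty(\mathbb R^d)$ whose distributional derivatives $\partial_l^rf$ $(l=1,\ldots,d)$ are bounded. For $\alpha\in\mathbb N_0^d$ with $1\le k=|\alpha|<r$, let $C(\alpha,r)$ be the least constant for which (1) holds on $W^r$. Factors with $\alpha_l=0$ are omitted, and $C(0,r)=1$. We write

$$
C_d(k,r)=\max_{\alpha\in\mathbb N_0^d,\ |\alpha|=k}C(\alpha,r),\qquad j=r-k .
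$$

Kolmogorov's theorem states that $C_1(k,r)=K(k,r)$, where

$$
K(k,r)=\frac{F_{r-k}}{F_r^{1-k/r}}\in[1,\pi/2],\qquad F_n=\frac4\pi\sum_{m=0}^\infty\frac{(-1)^{m(n+1)}}{(2m+1)^{n+1}}.\tag{2}
$$

Functions of $x_1+\cdots+x_d$ show that $C(\alpha,r)\ge K(k,r)\ge1$. Konovalov's theorem is the equality $C\{(1,1),3\}=K(2,3)=3^{1/3}$.

If the $r$th derivatives in all directions are bounded by one, then the dimension plays no role. Indeed, Chen and Ditzian (1990) showed that the norm of a mixed derivative is at most the largest norm of a directional derivative of the same order. With coordinate directions only, no such reduction is available. Nor can (2) simply be applied to one variable after another, since the pure derivatives of order $r$ do not control the mixed derivatives of order $r$ (de Leeuw and Mirkil, 1964).

## 3 Multipliers and a dimension-free bound

We begin with some notation. Unless stated otherwise, $c$ denotes a positive absolute constant, which may change from line to line. A trigonometric polynomial is a finite sum $f(x)=\sum_\xi a_\xi e^{i\xi\cdot x}$ with $\xi\in\mathbb R^d$. It is called admissible if $\|f\|\le1$ and $\|\partial_l^rf\|\le1$ whenever $\alpha_l>0$. Then

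$$
C(\alpha,r)=\sup\{\|\partial^\alpha f\|:\ f\text{ admissible}\}.\tag{3}
$$

To see this, mollify a function in $W^r$ and multiply it by a smooth cutoff of width $R$. This increases the norms on the right of (1) by at most $O(R^{-1})$. Periodization and Fejér means reduce (1) to trigonometric polynomials, and rescaling $f$ and each variable gives (3).

Real and complex polynomials give the same supremum, as is seen by passing to $\operatorname{Re}(e^{i\vartheta}f)$. Variables with $\alpha_l=0$ can be frozen, so $C(\alpha,r)$ depends only on the nonzero entries of $\alpha$.

For a function $m$ on $\mathbb R^d$, put $m(D)f=\sum_\xi m(\xi)a_\xi e^{i\xi\cdot x}$. If $m(\xi)=\int e^{i\xi\cdot x}d\mu(x)$ for a finite measure $\mu$, let $\|m\|_A$ be the total variation of $\mu$. Then $\|m(D)f\|\le\|m\|_A\|f\|$. The norm $\|\cdot\|_A$ is submultiplicative and does not increase under composition with affine maps. The functions $e^{-|u|}$ and $(1-|u|)_+$ correspond to probability measures and have norm one. For $m$ on $\mathbb R^n$, the Cauchy–Schwarz inequality and Plancherel's theorem give

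$$
\|m\|_A\le\sum_{\beta\in\{0,1\}^n}\|\partial^\beta m\|_{L_2}.\tag{4}
$$

The first lemma is the known duality between inequalities for derivatives and approximation by bounded operators (Stechkin, 1967; Gabushin, 1970).

**Lemma 1.** *Let $\theta=k/r$ and $\tau>0$. There is a multiplier $S$ such that, for all trigonometric polynomials $f$,*

$$
\|S\|_A\le C(\alpha,r)(1-\theta)\tau^\theta,\qquad
\|\partial^\alpha f-S(D)f\|\le C(\alpha,r)\,\theta\,\tau^{\theta-1}\max_{l:\,\alpha_l>0}\|\partial_l^rf\|.
$$

*With $S(D)$ understood as a convolution, the second inequality also holds on $W^r$.*

Summing these operators over a geometric sequence of scales, as in real interpolation (Lions and Peetre, 1964), yields the next two lemmas.

**Lemma 2.** *In every dimension, $C(\alpha,r)\le cr/j$.*

**Lemma 3.** *If $\alpha=\beta+\gamma$ with $\beta,\gamma\in\mathbb N_0^d$, then $C(\alpha,r)\le c\,(1+|\beta|/j)\,C(\beta,r)\,C(\gamma,r)$.*

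Lemma 2 bounds the constants when $k/r$ stays away from one. Lemma 3 will be used to remove the variables that are differentiated comparatively few times.

## 4 Contributions of the frequency orthants

Suppose that all $\alpha_l\ge1$, and put $g(\xi)=\prod_{l=1}^d(\xi_l)_+^{\alpha_l}$. Then

$$
\xi^\alpha=\sum_{\varepsilon\in\{-1,1\}^d}\varepsilon^\alpha\,g(\varepsilon_1\xi_1,\ldots,\varepsilon_d\xi_d),\tag{5}
$$

so $\partial^\alpha f$ is a sum of $2^d$ terms, one for each orthant of frequencies. The next lemma bounds a single term independently of both the dimension and the orders.

**Lemma 4.** *There is an absolute constant $\delta_0>0$ with the following property. If $\sum_{l=1}^d\alpha_l^{-1/2}\le\delta_0$ and $r=k+1$, then $\|g(D)f\|\le c$ for every admissible $f$.*

The proof uses a partition of unity built from multipliers of norm one. This allows each dyadic part of $g(D)f$ to be estimated by half of its own norm plus a multiple of the pure derivatives.

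The terms in (5) can also be large at the same time.

**Lemma 5.** *Let $\alpha\in\mathbb N^n$, $2^nj/r\le10^{-5}$ and $\alpha_l\ge r/(4n)$ $(l=1,\ldots,n)$. Then $C(\alpha,r)\ge c\,2^n$.*

For each pair $\pm\varepsilon$ of sign vectors we construct a function whose pure $r$th derivatives are concentrated near thin slabs orthogonal to $\varepsilon$. Each function contributes a fixed amount to $\partial^\alpha f(0)$. Where several slabs meet, the functions are damped by exponentials of analytic functions with positive real part. This kind of damping goes back to McGehee et al. (1981) and Jones (1983). Here it must survive $r$ differentiations in each variable.

## 5 Order and asymptotics of the best constants

The preceding lemmas give the main result.

**Theorem 1.** *There are absolute constants $0<c_1<c_2$ such that, for all $d\ge1$ and $1\le k<r$,*

$$
c_1\min\Big\{2^d,\frac r{r-k}\Big\}\le C_d(k,r)\le c_2\min\Big\{2^d,\frac r{r-k}\Big\}.
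$$

Taking suprema over the orders or over the dimension gives the following.

**Corollary 1.** *With the constants of Theorem 1,*

$$
c_12^d\le\sup_{1\le k<r}C_d(k,r)\le c_22^d,\qquad
\frac{c_1r}{r-k}\le\sup_{d\ge1}C_d(k,r)\le\frac{c_2r}{r-k}.
$$

The first statement is the multivariate counterpart of Kolmogorov's bound $\pi/2$. For fixed orders, the constant grows exponentially with the dimension until $d$ is about $\log_2\{r/(r-k)\}$. Further variables then change it by a bounded factor only.

For high orders the factor in front of $2^d$ can be found exactly.

**Theorem 2.** *Fix $d\ge1$. Let $r\to\infty$ and let $\alpha\in\mathbb N^d$ vary so that $r-k\to\infty$, $k/r\to1$ and $\liminf\min_l\alpha_l/r>0$. Then*

$$
C(\alpha,r)\to\frac{2^{d+1}}\pi,\qquad\frac{C(\alpha,r)}{K(k,r)}\to2^{d-1}.
$$

Thus, in the plane, the ratio of the best constant to the univariate one equals one in Konovalov's case and tends to two in the setting of Theorem 2.

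## 6 Numerical differentiation

Suppose that $f\in W^r$ with $\max_l\|\partial_l^rf\|\le1$, and that only a function $\tilde f$ with $\|f-\tilde f\|\le\delta$ is available. Let $E_\alpha(\delta)$ be the smallest worst-case uniform error with which any method, linear or not, recovers $\partial^\alpha f$ from $\tilde f$.

Lemma 1 with $\tau=1/\delta$ gives $E_\alpha(\delta)\le C(\alpha,r)\delta^{1-k/r}$. If $\|f\|\le\delta$, then both $f$ and $-f$ are compatible with $\tilde f=0$, which gives the reverse inequality. This standard identity (Arestov, 1996) and Theorem 1 show that

$$
\max_{|\alpha|=k}E_\alpha(\delta)\asymp\min\{2^d,r/(r-k)\}\,\delta^{1-k/r},
$$

with absolute implied constants. In particular, if $r\ge2k$, smoothness along the coordinate axes gives the univariate accuracy up to an absolute factor, in any number of variables. If $r=k+1$, the loss is of order $\min(2^d,k)$, and no method avoids it.

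## 7 Discussion

We have found the order of $C_d(k,r)$ for all values of the parameters, and its numerical constants have not been optimized. The operators in the proof of Lemma 1 are convolutions with finite measures, so the upper bounds also hold with the uniform norm replaced by the $L_p$ norm, $1\le p<\infty$. The lower bounds depend on the norm. For $p=2$, Hölder's inequality on the Fourier side gives (1) with constant one.

Two questions remain open. First, our results do not give the exact value of $C(\alpha,r)$ for a fixed pair $(\alpha,r)$, and Theorem 2 does not cover bounded $r-k$. Second, Theorem 1 concerns the worst derivative of a given order. Lemmas 2–5 give bounds for individual multi-indices, but do not determine the order of $C(\alpha,r)$ for every $\alpha$.

## Appendix. Technical details

Throughout, $\varphi$ is a fixed smooth function with $0\le\varphi\le1$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$.

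### A.1 Proof of Lemma 1

Write $C=C(\alpha,r)$ and $\theta_l=\alpha_l/r$. For $f\in C_c^\infty(\mathbb R^d)$, (1) and the inequality between arithmetic and geometric means give

$$
|\partial^\alpha f(0)|\le C(1-\theta)\tau^\theta\|f\|+C\tau^{\theta-1}\sum_l\theta_l\|\partial_l^rf\|.
$$

By the Hahn–Banach and Riesz theorems,

$$
\partial^\alpha f(0)=\int f\,d\mu_0+\sum_l\int\partial_l^rf\,d\mu_l
$$

for measures $\mu_0$ and $\mu_l$ of total variation at most $C(1-\theta)\tau^\theta$ and $C\theta_l\tau^{\theta-1}$, respectively. Cutoffs and dominated convergence extend this identity to smooth functions that are bounded together with their derivatives. Apply it to translates and take $S(\xi)=\int e^{i\xi\cdot x}d\mu_0(x)$. Mollification gives the statement on $W^r$. $\square$

### A.2 Proof of Lemma 2

The series in (2) gives $|\log(\pi F_n/4)|\le3^{-n}$ and $F_n\le\pi/2$ for $n\ge1$. Since $3^{a-r}\le a/r$ for $1\le a<r$,

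$$
\log K(a,r)=\log(F_{r-a}/F_r)+(a/r)\log F_r\le3a/r.
$$

Assume that all $\alpha_l\ge1$, and put $\theta_l=\alpha_l/r$ and $\theta=k/r$. Then $\prod_lK(\alpha_l,r)\le e^3$.

Let $S_{l,n}(\xi_l)$ be the univariate multiplier of Lemma 1 for the order $\alpha_l$ and $\tau=2^n$, and let $T_n=\prod_lS_{l,n}$. Applying Lemma 1 to single exponentials shows that $T_n(\xi)\to(i\xi)^\alpha$ pointwise.

For admissible $f$ we have $\|T_0(D)f\|\le e^3$. Changing one factor at a time,

$$
\|(T_{n+1}-T_n)(D)f\|\le e^3\sum_l2^{(n+1)(\theta-\theta_l)}\cdot2\theta_l2^{n(\theta_l-1)}\le4e^3\,2^{-n(1-\theta)}.
$$

Summation over $n\ge0$ gives $\|\partial^\alpha f\|\le c/(1-\theta)=cr/j$. $\square$

### A.3 Proof of Lemma 3

We may assume that $a=|\beta|\ge1$. Write $C_\beta=C(\beta,r)$ and $C_\gamma=C(\gamma,r)$. Let $S_n$ be the multiplier of Lemma 1 for $\beta$ and $\tau_n=2^{nr/a}$. For $f$ admissible for $\alpha$, the polynomial $h_n=(S_{n+1}-S_n)(D)f$ satisfies

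$$
\|h_n\|\le3C_\beta2^n\tau_n^{-1},\qquad\|\partial_l^rh_n\|\le3C_\beta2^n\quad(\alpha_l>0).
$$

Since $r-|\gamma|=a+j$, inequality (1) gives $\|\partial^\gamma h_n\|\le3C_\beta C_\gamma2^{-nj/a}$. Similarly, $\|\partial^\gamma S_0(D)f\|\le C_\beta C_\gamma$. The lemma follows from $\partial^\alpha f=\partial^\gamma S_0(D)f+\sum_{n\ge0}\partial^\gamma h_n$. $\square$

### A.4 Proof of Lemma 4

None of the constants below depends on $\delta_0$, which is chosen last. Since $\alpha_l\ge\delta_0^{-2}$, we may take all $\alpha_l$, and hence $k$, larger than any given absolute constant. Put

$$
\omega_l=\alpha_l/k,\qquad s=s(\xi)=\sum_l\omega_l\xi_l,\qquad B=\max_l\|\partial_l^rf\|.
$$

*Reduction to one scale.* Let $\chi(s)=\varphi(s)-\varphi(2s)$ for $s>0$ and $\chi(s)=0$ otherwise. Then $\chi$ is smooth and supported in $[1/2,2]$. For an integer $a\ge1$,

$$
\|u_+^ae^{-au}\|_A=\frac{a!}{2\pi}\int\frac{dx}{|a+ix|^{a+1}}\le1 .
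$$

Hence $\|ge^{-ks}\|_A\le1$. Applying (4) to the univariate functions $\varphi(s)e^{ks}$ and $\chi(s)e^{ks}$, we obtain

$$
\|\varphi(s)g\|_A+\|\chi(s)g\|_A\le ce^{3k}.\tag{6}
$$

By homogeneity, $\|\varphi(32s)g\|_A\le c(e^3/32)^k\le c$. Moreover,

$$
g=\varphi(32s)g+\sum_{n\ge-4}\chi(2^{-n}s)g.
$$

It is therefore enough to prove, for every trigonometric polynomial $f$, that

$$
\|G\|\le cB,\qquad G=\{\chi(s)g\}(D)f.\tag{7}
$$

Indeed, since $r=k+1$, rescaling (7) bounds the contribution of the $n$th term by $c2^{-n}B$.

*Removal of large frequencies.* Let $c_0=\|\varphi\|_A\ge1$, $b=c_0e^6$, $\Phi(\xi)=\prod_l\varphi(\xi_l/b)$ and $H=\Phi(D)G$. We have

$$
1-\Phi=\sum_{m=1}^d\Big\{\prod_{l<m}\varphi(\xi_l/b)\Big\}\frac{1-\varphi(\xi_m/b)}{\xi_m^r}\,\xi_m^r .
$$

By rescaling and (4), the fraction has norm at most $crb^{-r}$. Together with (6) and $d\le k$, this gives

$$
\|G-H\|\le c\,d\,r\,e^{3k}c_0^d\,b^{-r}B\le ce^{-k}B.\tag{8}
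$$

*A partition of unity.* Put $\kappa=1/(10b)$ and $\eta_m=\kappa k(\xi_m-s)$, and define

$$
U_{m,t}(\xi)=\prod_{l=1}^d\exp\{-|\kappa\alpha_l(\xi_l-\xi_m)+\omega_lt|\},\qquad U_m=\int_0^\infty e^{-t}U_{m,t}\,dt .
$$

Every factor has norm at most one, so $\|U_m\|_A\le1$.

For fixed $\xi$, the function

$$
J(y)=\exp\Big\{-2\kappa\sum_l\alpha_l(\xi_l-y)_+\Big\}=\exp\Big\{-\kappa\sum_l\alpha_l|\xi_l-y|-\kappa k(s-y)\Big\}
$$

increases from zero to one. Integrating its derivative gives $1=\sum_m2\kappa\alpha_m\int_{-\infty}^{\xi_m}J(y)\,dy$. After the substitution $y=\xi_m-t/(\kappa k)$, this becomes

$$
1=2\sum_{m=1}^d\omega_me^{\eta_m}U_m.\tag{9}
$$

*Absorption.* Fix a smooth nonincreasing $\psi$, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. Put

$$
u(\eta)=e^\eta\psi(\eta+L),\qquad v(\eta)=e^\eta\{\psi(\eta-k/5)-\psi(\eta+L)\}.
$$

Since $\|u\|_A=e^{-L}\|e^\eta\psi(\eta)\|_A$, we can fix an absolute $L>0$ with $\|u\|_A\le1/4$. The function $v$ is supported in $[-L,k/5+1]$ and satisfies $|v|+|v'|\le ce^\eta$. Hence $\|v\|_A\le ce^{k/5}$.

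At the frequencies of $H$ we have $\eta_m\le2b\kappa k=k/5$, and so $e^{\eta_m}=u(\eta_m)+v(\eta_m)$. Apply (9) to $H$, and use (8) to replace $H$ by $G$ in the terms containing $v$. This gives

$$
\|H\|\le\tfrac12\|H\|+2\max_m\|\{U_mv(\eta_m)\}(D)G\|+cB.
$$

Thus (7) follows once we show that

$$
\|U_m\,v(\eta_m)\,\chi(s)\,g\,\xi_m^{-r}\|_A\le c\qquad(m=1,\ldots,d).\tag{10}
$$

*Proof of (10).* Write $z=\xi_m$ and $\eta=\eta_m$. Since $z=s+\eta/(\kappa k)$ and $k$ is large, we have $1/4\le z\le1/(2\kappa)$ on the support of $v(\eta)\chi(s)$. Fix a smooth $\zeta$, equal to one on this interval and supported in $[1/8,1/\kappa]$. Define

$$
\Gamma_a(y)=(1+y/\sqrt a)_+^a\,e^{-y\sqrt a},\qquad w_l=\alpha_l(\xi_l-z).
$$

Because $\sum_lw_l=-\eta/\kappa$, for $z>0$ we have

$$
g(\xi)=z^ke^{-\eta/(\kappa z)}\prod_l\Gamma_{\alpha_l}\Big(\frac{w_l}{z\sqrt{\alpha_l}}\Big).
$$

Consequently,

$$
U_{m,t}\,v(\eta)\chi(s)g\,z^{-r}=W(\eta,z)\prod_lV_{l,t}(w_l,z),
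$$

where

$$
\begin{aligned}
W(\eta,z)&=\chi\{z-\eta/(\kappa k)\}\,v(\eta)\,z^{-1}e^{-\eta/(\kappa z)},\\
V_{l,t}(w,z)&=e^{-|\kappa w+\omega_lt|}+e^{-|\kappa w+\omega_lt|}\,\zeta(z)\Big\{\Gamma_{\alpha_l}\Big(\frac w{z\sqrt{\alpha_l}}\Big)-1\Big\}.
\end{aligned}
$$

On the support of $W$ we have $\eta\ge-L$ and $1/(\kappa z)\ge2$. There $W$, $W_\eta$, $W_z$ and $W_{\eta z}$ are bounded by $c(1+\eta^2)e^{-\eta}$. By (4), $\|W\|_A\le c$.

Next let $a\ge4$ and $x=y/\sqrt a>-1$. Then

$$
\Gamma_a'(y)=-y(1+x)^{a-1}e^{-ax},\qquad\Gamma_a''(y)=(y^2-1)(1+x)^{a-2}e^{-ax}.
$$

The inequality $x-\log(1+x)\ge x^2/(2+2|x|)$ gives

$$
(1+x)^{a-n}e^{-ax}\le e^2\exp\{-y^2/(4+4|y|)\}\qquad(n=0,1,2).\tag{11}
$$

Hence $|\Gamma_a'(y)|+|y\Gamma_a''(y)|\le c$ and $|\Gamma_a(y)-1|\le c|y|$ on $\mathbb R$.

It follows that the second term of $V_{l,t}$, and its derivatives $\partial_w$, $\partial_z$ and $\partial_w\partial_z$, are bounded by

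$$
c\,\alpha_l^{-1/2}(1+|w|)\,e^{-|\kappa w+\omega_lt|}.
$$

They vanish unless $1/8\le z\le1/\kappa$. The first term has norm one, so (4) yields $\|V_{l,t}\|_A\le1+c(1+t)\alpha_l^{-1/2}$. The left side of (10) is therefore at most

$$
c\int_0^\infty\exp\{-t+c\delta_0(1+t)\}\,dt,
$$

which is bounded by an absolute constant if $\delta_0$ is small enough. $\square$

### A.5 Proof of Lemma 5

*Construction.* Let $\mathcal E=\{\varepsilon\in\{-1,1\}^n:\varepsilon_1=1\}$, $N=2^{n-1}$, $w=j/r$ and $\rho=e^{-w}$. Then $Nw\le10^{-5}/2$. The function $P(z)=(1-\rho)/(1-\rho z)$ has nonnegative Taylor coefficients and satisfies

$$
|P(z)|^2\le\operatorname{Re}P(z)\le1\quad(|z|=1),\qquad P(e^{-y})\le2w/y\quad(0<y\le1).\tag{12}
$$

Fix $\varepsilon\in\mathcal E$, and introduce a variable $z_\sigma$ for each sign vector $\sigma\ne-\varepsilon$. Expand

$$
P(z_\varepsilon)^2\prod_{\sigma\ne\pm\varepsilon}e^{-P(z_\sigma)}=\sum_\nu a_\nu z^\nu .
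$$

The series converges absolutely on the closed unit polydisc. The numbers $|a_\nu|$ are at most the coefficients of the series in which each $e^{-P}$ is replaced by $e^P$.

With $|\nu|=\sum_\sigma\nu_\sigma$, define the trigonometric polynomials

$$
f_\varepsilon(x)=\sum_\nu a_\nu\frac{\varphi(8|\nu|/r)}{(r+|\nu|)^r}\exp\Big\{i\Big(r\varepsilon+\sum_\sigma\nu_\sigma\sigma\Big)\cdot x\Big\},\qquad
f=i^{-k}\sum_{\varepsilon\in\mathcal E}\varepsilon^\alpha f_\varepsilon .
$$

Only terms with $|\nu|\le r/4$ occur. For these, $(1+|\nu|/r)^{-r}\le e^{-|\nu|/2}$. Hence, by (12),

$$
\|f\|\le r^{-r}N(4w)^2e^{8Nw}\le r^{-r}.\tag{13}
$$

*Pure derivatives.* Fix $l$, and put $p_l=\sum_{\sigma_l=\varepsilon_l}\nu_\sigma$ and $q_l=|\nu|-p_l$. The $l$th coordinate of the frequency indexed by $\nu$ is $\varepsilon_l(r+p_l-q_l)$. Split the generating function into

$$
A_\varepsilon(x)=P(e^{i\varepsilon\cdot x})^2\prod_{\sigma_l=\varepsilon_l,\ \sigma\ne\varepsilon}e^{-P(e^{i\sigma\cdot x})},\qquad
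B_\varepsilon(x)=\prod_{\sigma_l=-\varepsilon_l,\ \sigma\ne-\varepsilon}e^{-P(e^{i\sigma\cdot x})}.
$$

Let $A_{\varepsilon,p}$ and $B_{\varepsilon,q}$ be their parts of total degree $p$ and $q$ in the variables $z_\sigma=e^{i\sigma\cdot x}$. Then

$$
\partial_l^rf_\varepsilon(x)=(i\varepsilon_l)^re^{ir\varepsilon\cdot x}\sum_{0\le q\le r/4}B_{\varepsilon,q}(x)\sum_{p\ge0}h_q\Big(\frac{p+q}r\Big)A_{\varepsilon,p}(x),
$$

where

$$
h_q(u)=\varphi(8u)\Big\{1-\frac{2q}{r(1+u)}\Big\}^r .
$$

For $|u|\le1/4$, the expression in braces lies between $1/3$ and $1-8q/(5r)$. Thus $|h_q|+|h_q'|\le c(1+q)e^{-8q/5}$, and $\|h_q\|_A\le ce^{-q}$ by (4). We can therefore write $h_q\{(p+q)/r\}=\int e^{ipt}d\mu_q(t)$, where $\mu_q$ does not depend on $\varepsilon$ and has total variation at most $ce^{-q}$. With $e_l$ the $l$th unit vector, the inner sum above equals

$$
\int A_\varepsilon(x+\varepsilon_lte_l)\,d\mu_q(t).
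$$

Put $R_\sigma=\operatorname{Re}P(e^{i\sigma\cdot x})$ and $R=\sum_{\sigma\in\mathcal E}R_\sigma$, and note that $R_\sigma=R_{-\sigma}$. The set $\{\sigma:\sigma_l=\varepsilon_l\}$ contains exactly one vector from each opposite pair. Hence, by (12), for every $x$,

$$
\sum_{\varepsilon\in\mathcal E}|A_\varepsilon(x)|\le\sum_{\varepsilon\in\mathcal E}R_\varepsilon e^{R_\varepsilon-R}\le eRe^{-R}\le1 .
$$

Also $|B_{\varepsilon,q}|\le b_q$, where $\sum_qb_qz^q=e^{NP(z)}$. Summing separately over the vectors with $\varepsilon_l=1$ and $\varepsilon_l=-1$, we obtain

$$
\|\partial_l^rf\|\le2c\sum_qb_qe^{-q}\le2c\,e^{2Nw}\le c.\tag{14}
$$

*The mixed derivative.* The contribution of $\varepsilon$ to $r^j\partial^\alpha f(0)$ is

$$
\sum_\nu a_\nu\,\varphi(8|\nu|/r)\Big(1+\frac{|\nu|}r\Big)^{-j}\prod_{l=1}^n\Big(1-\frac{2q_l}{r+|\nu|}\Big)^{\alpha_l}.\tag{15}
$$

First take the terms with $\nu_\varepsilon=p$ and all other entries zero. For them all $q_l$ vanish, and

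$$
a_\nu=e^{-(2N-2)(1-\rho)}(1-\rho)^2(p+1)\rho^p>0.
$$

If $p\le1/(8w)$, the cutoff equals one and $\rho^p(1+p/r)^{-j}\ge e^{-1/4}$. Since $1-\rho\ge w/2$, these terms sum to at least

$$
e^{-2Nw-1/4}\cdot\frac{w^2}4\cdot\frac1{128w^2}\ge10^{-3}.
$$

For the remaining terms, let $h(\sigma)$ be the number of coordinates in which $\sigma$ and $\varepsilon$ differ. Then $\sum_lq_l=\sum_\sigma\nu_\sigma h(\sigma)$. Since $\alpha_l\ge r/(4n)$ and $|\nu|\le r/4$, the product in (15) lies between zero and $\exp\{-\sum_\sigma\nu_\sigma h(\sigma)/(3n)\}$. By (12),

$$
\sum_{\sigma\ne\pm\varepsilon}P(e^{-h(\sigma)/(3n)})\le6w\sum_{h=1}^n\binom nh\frac nh\le12w\sum_{h=1}^n\binom{n+1}{h+1}\le48Nw .
$$

As $P(1)=1$, the absolute values of the remaining terms sum to at most $e^{48Nw}-1\le10^{-3}/2$.

Thus $\partial^\alpha f(0)\ge Nr^{-j}/2000$. Inserting this bound, (13) and (14) into (1) proves the lemma. $\square$

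### A.6 Proof of Theorem 1

*Upper bound.* By Lemma 2, it remains to prove that $C(\alpha,r)\le c2^d$. For any $\gamma$ with $1\le|\gamma|<r$, Kolmogorov's theorem along the coordinate lines gives

$$
C(\gamma,r)\le(\pi/2)\,C(\gamma,|\gamma|+1).\tag{16}
$$

Order the variables so that $\alpha_1\le\cdots\le\alpha_d$, and put $M=25\delta_0^{-2}$. Let $m$ be the largest index with $\alpha_m\le M(3/2)^m$, and let $m=0$ if there is none. Write $\alpha=\beta+\gamma$, where $\beta$ consists of the first $m$ entries. Then

$$
|\beta|\le Mm(3/2)^m\le c2^m,\qquad\sum_{l>m}\alpha_l^{-1/2}\le M^{-1/2}\sum_{l\ge1}(2/3)^{l/2}\le\delta_0 .
$$

Reflections of the variables preserve admissibility. So (5), (16) and Lemma 4 give $C(\gamma,r)\le c2^{d-m}$.

If $|\beta|\le r/2$, then $C(\beta,r)\le c$ by Lemma 2, and Lemma 3 yields

$$
C(\alpha,r)\le c(1+|\beta|)2^{d-m}\le c2^d.
$$

If $|\beta|>r/2$, Lemma 2 gives $C(\alpha,r)\le cr\le c|\beta|\le c2^d$.

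*Lower bound.* If $r/j<2\cdot10^5$, it is enough to use $C_d(k,r)\ge1$. Otherwise, let $n\ge1$ be the largest integer with $n\le d$ and $2^nj/r\le10^{-5}$. Then $2^n\ge c\min(2^d,r/j)$ and $k\ge r/2\ge n$. Distribute $k$ as evenly as possible over $n$ coordinates. Each of these entries is at least $k/(2n)\ge r/(4n)$, so Lemma 5 applies. $\square$

### A.7 Proof of Theorem 2

By (2), $K(k,r)\to4/\pi$, so only the first limit needs proof. Define $\omega_l$ and $s$ as in A.4. Passing to subsequences, we may assume that each $\omega_l$ has a positive limit. Fix $0<\delta<1/2$. In this proof, constants may depend on $d$, $\delta$ and these limits.

*Upper bound.* By (5), it suffices to show that $\|g(D)f\|\le2/\pi+o(1)$, uniformly over real admissible $f$. We use the affine coordinates

$$
\mu=j(s-1),\qquad y_l=r(\xi_l-\xi_1)\quad(l=2,\ldots,d),
$$

and now put $\eta_l=r(\xi_l-s)$. The $\eta_l$ are linear in $y$ and satisfy $\sum_l\omega_l\eta_l=0$. Hence $\max_l\eta_l\ge c|y|$.

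By (4) and (11), the function $ge^{-k(s-1)}=\prod_l\Gamma_{\alpha_l}\{\sqrt{\alpha_l}(\xi_l-1)\}$ has bounded norm. Let $a$ be any fixed bounded Lipschitz function that vanishes for $\mu\ge-\delta$. Since $k/j\to\infty$, (4) gives

$$
\|a(\mu)g\|_A\le c\,\|a(\mu)e^{k\mu/j}\|_A\to0.\tag{17}
$$

Take a smooth $a_0$, equal to zero for $\mu\le-2\delta$ and to one for $\mu\ge-\delta$. Then $a_0g=m\sum_l\xi_l^r$, where

$$
m=a_0(\mu)\,s^{-j}Y(y/s),\qquad Y(y)=\frac{\prod_lu_l^{\alpha_l}}{\sum_lu_l^r},\qquad u_l=1+\eta_l(y)/r,
$$

and $Y$ is set to zero unless all $u_l>0$.

For $|\beta|\le d$ and large $r$, the inequality $u\le e^{u-1}$ and $\sum_l\alpha_l(u_l-1)=0$ give $\prod_lu_l^{\alpha_l-\beta_l}\le e^d$. Also $\max_lu_l\ge1$. So the derivatives of $Y$ of order at most $d$ are bounded by

$$
c(\max_lu_l)^{-r}\le c(1+|y|)^{-2d}.
$$

Since $s=1+\mu/j$, the derivatives of $m$ of order at most $d$ in $(\mu,y)$ are bounded on its support by

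$$
cs^{d-j}(1+|y|)^{-d}\le c(1+|\mu|)^{-1}(1+|y|)^{-d}.
$$

These derivatives converge pointwise to those of $m^*=a_0(\mu)e^{-\mu}/\sum_le^{\eta_l}$, formed with the limiting weights. By dominated convergence and (4), $\|m-m^*\|_A\to0$, and $m^*$ is the Fourier transform of an integrable function.

Put

$$
\Phi_L=(1-|\mu+2\delta|/L)_+\prod_{l\ge2}(1-|y_l|/L)_+ .
$$

By Fejér's theorem, $\epsilon_L=\|m^*(1-\Phi_L)\|_A\to0$ as $L\to\infty$. Let $a_1(\mu)=\min\{1,e^{2(\mu+2\delta)}\}$ and $H=(a_1\Phi_Lg)(D)f$. Applying (17) to $1-a_0$ and to $a_1-a_0$, we find

$$
\|g(D)f-H\|\le d\,\epsilon_L+o(1).\tag{18}
$$

By the three lines theorem, $\log\|H(\cdot+iv)\|$ is convex in $v\in\mathbb R^d$. Since $\sum_l\omega_l\eta_l=0$, it follows that $\|H\|\le\max_l\|e^{\eta_l}(D)H\|$. With $\Lambda=e^{-|\mu+2\delta|}\Phi_L$ we have

$$
e^{\eta_l}a_1\Phi_Lg=e^{2\delta}\Lambda\cdot(e^{\mu+\eta_l}g\,\xi_l^{-r})\cdot\xi_l^r .
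$$

The factor in parentheses tends to one, with convergence of all derivatives, on compact sets of $(\mu,y)$. As $\Lambda$ has compact support, (4) gives

$$
\|H\|\le e^{2\delta}\max_l\|\Lambda(D)\partial_l^rf\|+o(1).\tag{19}
$$

Finally, $\Lambda(\xi)=\int e^{i(\xi-\xi^0)\cdot x}d\varrho(x)$, where $\varrho$ is a probability measure and $\xi^0=(1-2\delta/j)(1,\ldots,1)$. Since $\partial_l^rf$ is real and bounded by one,

$$
\|\Lambda(D)\partial_l^rf\|\le\sup_\vartheta\int|\cos(\xi^0\cdot x+\vartheta)|\,d\varrho(x).
$$

Expand $|\cos|$ in its Fourier series. For large $j$ we have $\Lambda\{(2n+1)\xi^0\}=0$ for all integers $n\ne0$, so the integral equals $2/\pi$. The upper bound follows from (18) and (19) on letting $r\to\infty$, then $L\to\infty$, then $\delta\to0$.

*Lower bound.* Let $\mathcal E$ and $N=2^{d-1}$ be as in A.5, with $n=d$. Choose a Fejér mean $Q(t)=\sum_{n=1}^MQ_n\cos nt$ of $\operatorname{sgn}\cos t$ with $Q_1\ge4/\pi-\delta$. Then $|Q|\le1$. Put $V=\sum_n|Q_n|$.

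The function $W(t)=\{\sin(\delta t/2)/(\delta t/2)\}^2$ is the Fourier transform of an even probability measure $\varpi$ on $[-\delta,\delta]$. Define

$$
h(t)=W(t/j)\sum_{n=1}^MQ_ne^{in(t+\pi j/2)}=\int e^{i\lambda t}\,d\tau(\lambda).
$$

The measure $\tau$ is supported in $[1-\delta/j,M+1]$ and has total variation at most $V$. Moreover, $|\operatorname{Re}h|\le1$ and $|h(t)|\le VW(t/j)$.

Choose $\delta'>0$ with $(1+V)\{(1+\delta')^N-1\}\le\delta$. There is a polynomial $p$ with $p(0)=0$ and $p(1)=1$ whose values on the unit circle lie within $\delta'$ of $[0,1]$. This is a standard peak function construction. Map the unit disc conformally onto the rectangle $(-\delta'/4,1)\times(-\delta'/4,\delta'/4)$, with $0\mapsto0$ and $1\mapsto1$. Approximate the map uniformly by a polynomial vanishing at zero, and normalize its value at one.

For a positive integer $L$ and $\varepsilon\in\mathcal E$, write

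$$
\prod_{\sigma\ne\pm\varepsilon}\{1-p(z_\sigma^L)\}=\sum_\nu a_\nu z^\nu.
$$

This sum is finite, $a_0=1$, and every nonzero entry of an index that occurs is at least $L$. The number $V'=\sum_\nu|a_\nu|$ does not depend on $L$. Set

$$
f_\varepsilon(x)=(-i)^r\sum_\nu a_\nu\int\Big(\lambda+\frac{|\nu|}r\Big)^{-r}\exp\Big\{i\Big(\lambda\varepsilon+\frac1r\sum_\sigma\nu_\sigma\sigma\Big)\cdot x\Big\}\,d\tau(\lambda)
$$

and $f=\sum_{\varepsilon\in\mathcal E}\varepsilon^\alpha\operatorname{Re}f_\varepsilon$. Then $f\in W^r$ and $\|f\|\le NVV'(1-\delta/j)^{-r}$. Hence $\|f\|^{j/r}\le e^\delta+o(1)$.

Define $q_l$ as in A.5. In $\partial_l^rf_\varepsilon$, the term indexed by $(\lambda,\nu)$ carries the factor $\{1-2q_l/(r\lambda+|\nu|)\}^r$. For large $r$, the terms with $q_l>0$ therefore contribute at most $VV'e^{-2L/(M+2)}$. Those with $q_l=0$ sum to

$$
\varepsilon_l^r\,h(\varepsilon\cdot x)\prod_{\sigma_l=\varepsilon_l,\ \sigma\ne\varepsilon}\{1-p(e^{iL\sigma\cdot x/r})\}.\tag{20}
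$$

By the choice of $\delta'$, the real part of (20) is at most $1+\delta$ in absolute value.

Call $\varepsilon$ active at $x$ if $|\varepsilon\cdot x|\le(jr)^{1/2}$. If $\varepsilon$ is not active, then (20) is $o(1)$ by the decay of $W$. If at least two vectors of $\mathcal E$ are active, then for each of them the product in (20) contains a factor that is $o(1)$, because $p(1)=1$ and $L(j/r)^{1/2}\to0$. Both statements are uniform in $x$. So at every point all but at most one of the expressions (20) are negligible. For sufficiently large fixed $L$ we conclude that

$$
\|\partial_l^rf\|\le1+2\delta+o(1)\qquad(l=1,\ldots,d).
$$

The contribution of $\varepsilon$ to $\partial^\alpha f(0)$ is the real part of

$$
(-i)^j\sum_\nu a_\nu\int\Big(\lambda+\frac{|\nu|}r\Big)^{-j}\prod_l\Big(1-\frac{2q_l}{r\lambda+|\nu|}\Big)^{\alpha_l}d\tau(\lambda).
$$

Since $j\to\infty$, the term $\nu=0$ tends to $Q_1\int e^{-\mu}d\varpi(\mu)\ge Q_1$. Every other term has $q_l\ge L$ for some $l$, and $\alpha_l\ge cr$. For large $r$ these terms total at most $3VV'e^{-cL}$, which is below $\delta$ if $L$ is large enough. Inserting the three estimates into (1) gives

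$$
\liminf C(\alpha,r)\ge\frac{2^{d-1}(4/\pi-2\delta)}{e^\delta(1+2\delta)}.
$$

Letting $\delta\to0$ completes the proof. $\square$
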